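\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\III}{\mathrm{III}^8}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\title[Regular fibers and the signature formula]{Regular fibers of stable maps and the signature formula for 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the Saeki--Yamamoto formula, which computes the signature of a closed oriented $4$--manifold from the singular fibers of any $C^\infty$ stable map into any $3$--manifold.
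\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In \cite{S04} Saeki classified the singular fibers of $C^\infty$ stable maps from orientable $4$--manifolds to $3$--manifolds. One fiber in his list, named $\III$, is made of three circles, any two of which cross once. In \cite{SY} Saeki and Yamamoto attached a sign to each such fiber and proved that the signs add up to the signature of the source (Theorem~\ref{main} below).

We know of two earlier proofs. The original one classifies the singular fibers of maps from $5$--manifolds to $4$--manifolds, deduces that the signed count is a cobordism invariant, and then evaluates it on an elaborate example. The second, due to Saeki \cite{S10}, uses the list of \cite{S04} and the Stein factorization to build a cobordism from the source to a union of copies of $\pm\mathbb{C}P^2$.

In this paper we derive the formula from the local normal forms of the given map. We use no list of singular fibers, construct no cobordism, and need no example, not even to fix the sign.

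The idea is the following. Three times the signature equals the self-intersection number of the singular point set. This is the relative Euler number of the family of small circle fibers around the definite folds. Now all the circles in regular fibers form a $3$--parameter family, and the Euler number over its boundary is zero. That boundary consists of the small circles and of closed paths through indefinite fold points. The latter paths come with marked points, so their Euler number is concentrated where three markings meet, that is, at triple points. There a short count gives $\pm3$ for a $\III$ fiber and $0$ otherwise.

Several ingredients come from earlier work. The self-intersection formula is due to Ohmoto--Saeki--Sakuma \cite{OSS} and Sadykov \cite{Sad}; we include a proof. Marking circles by nearby indefinite fold points is the device with which Saeki and Yamamoto treat their example in \cite[Section~7]{SY}, and they suggest in \cite[Remark~7.6]{SY} that it might lead to a direct proof. We carry out that suggestion. The mean parity of a cyclic word, which appears in Section~\ref{s6}, is the local Euler cocycle of Igusa \cite{Ig} and Mnev--Sharygin \cite{MS}, related to Kontsevich's connection on metric polygons \cite{Ko}. For other local formulas for Euler numbers, see Kazarian \cite{Ka} and Panina--Shamazov--Turevskii \cite{PST}. No result of these papers is assumed.

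Section~\ref{s2} fixes the terminology and states the theorem. Section~\ref{s3} expresses the signature by a line field on the definite folds. Section~\ref{s4} compactifies the family of regular circles, and Section~\ref{s5} uses it to move the computation to finitely many points of the target. Section~\ref{s6} evaluates the contributions of these points.

All manifolds are smooth. Boundaries are oriented with the outward normal first.

\section{Preliminaries}\label{s2}

Let $f\colon M\to N$ be a $C^\infty$ stable map of a closed oriented $4$--manifold into a $3$--manifold, and let $S\subset M$ be its surface of singular points. We use stability only through the following standard description, which comes from Mather's theory (see \cite{GG,S04}). Near each point of $S$ there are charts in which $f(x_1,x_2,z,w)=(x_1,x_2,F)$, where
\[
F=\begin{cases}
z^2+w^2 & \text{(definite fold),}\\
z^2-w^2 & \text{(indefinite fold),}\\
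z^3+x_1z-w^2 & \text{(cusp),}\\
z^4+x_1z^2+x_2z\pm w^2 & \text{(definite or indefinite swallowtail).}
\end{cases}
\]
If a fiber has several singular points, then they are two folds, three folds, or a fold and a cusp, and the corresponding pieces of $f(S)$ are in general position.

We write $S_0$ for the set of definite fold points and $\Gamma$ for the curve of cusp and swallowtail points. An indefinite fold point will be called a \emph{saddle}. Its \emph{sheet} is the image of a small neighborhood of it in $S$.

Removing the singular points from a fiber leaves finitely many arcs and circles. Given a local orientation of $N$, we orient these so that the fiber direction, followed by a lift of a positive frame of $N$, is a positive frame of $M$. At a saddle, four ends of arcs meet, alternately incoming and outgoing. There are two ways to match the incoming ends with the outgoing ones, which we call \emph{smoothings}. The nearby fibers realize one smoothing on each side of the sheet.

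Suppose that $f^{-1}(y)$ contains three saddles $q_1,q_2,q_3$. Their sheets cut a neighborhood of $y$ into eight octants. An octant $\omega$ selects a smoothing at each $q_i$, and so assembles the arcs of $f^{-1}(y)$ into a set $\cL(\omega)$ of closed paths. Let $n_i$ be the normal to the sheet of $q_i$ on the side of $\omega$, and let $\eps(\omega)=\pm1$ be the orientation sign of $(n_1,n_2,n_3)$.

\begin{dfn}[{\cite[Section~5]{SY}}]\label{sign}
Such a fiber is of \emph{type $\III$} if its saddles can be numbered so that two arcs run from $q_i$ to $q_{i+1}$ for each $i\in\Z/3$. Additional nonsingular circles are allowed. In this case $\cL(\omega)$ is either one path with cyclic word $q_1q_2q_3q_1q_2q_3$, or two paths with cyclic word $q_1q_2q_3$. We call $\omega$ a \emph{$1$--octant} or a \emph{$2$--octant} accordingly. Changing one smoothing exchanges the two cases, so $\eps$ takes one value on the four $1$--octants and the opposite value on the four $2$--octants. Its value on the $1$--octants is the \emph{sign} of the fiber.
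\end{dfn}

Reversing the local orientation of $N$ also reverses the cyclic order of the $q_i$, so the sign depends only on the orientation of $M$. Let $\|\III(f)\|$ be the sum of the signs, and let $\sigma(M)$ be the signature of $M$.

\begin{thm}[Saeki--Yamamoto]\label{main}
Every $C^\infty$ stable map $f\colon M\to N$ of a closed oriented $4$--manifold into a $3$--manifold satisfies
\[
\sigma(M)=\|\III(f)\|.
\]
\end{thm}

Besides basic facts on characteristic classes, the proof uses three classical results.
\begin{itemize}
\item Hirzebruch's formula $3\sigma(M)=\langle p_1(TM),[M]\rangle$ holds \cite{MiS}.
\item A manifold with a Whitney stratification has a triangulation in which every stratum is a union of open simplices \cite{Go}.
\item The orbit map of a free circle action on a metrizable space is a principal bundle \cite{Gl}.
\end{itemize}

If $N$ is not orientable, we pull $f$ back to the orientation double cover of $N$. This preserves the local description and doubles both sides of the formula. \emph{From now on $N$ is oriented.} We also fix a metric on $N$ and an embedding $M\subset\R^m$, and we give $M$ the induced metric.

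\section{Self-intersection number of the singular point set}\label{s3}

Define a vector field $v$ on $M$ by $\iota_v\mathrm{vol}_M=f^*\mathrm{vol}_N$. It is tangent to the fibers, and in the charts above it is a nonvanishing function times $F_w\partial_z-F_z\partial_w$. Let $K=\ker df|_S$ and let $\nu$ be the normal bundle of $S$. In every normal form $(F_z,F_w)$ is a submersion along $S$. Hence the derivative of $v$ is an isomorphism of plane bundles $Dv\colon\nu\to K$.

We write $S\cdot S$ for the Euler number of $\nu$. Here $S$ and $\nu$ are given local orientations whose sum is that of $M$, so $S$ need not be orientable.

\begin{lem}\label{p1}
We have $3\sigma(M)=S\cdot S$.
\end{lem}

\begin{proof}
Extend $K$ over a thin tubular neighborhood $T$ of $S$ as the sum of the eigenspaces of $df^*df$ for the two smallest eigenvalues. Then $v|_T$ is a section of $K$ vanishing transversely along $S$. Moreover, $df$ maps $K^\perp$ isomorphically onto a plane bundle $I\subset f^*TN$, and maps $K$ into the line bundle $I^\perp$.

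Put $\xi=f^*TN\oplus\R$. Off $S$, the map $(df,\langle v,\cdot\rangle)\colon TM\to\xi$ is invertible; let $\Phi$ be its orthogonal polar part. Over $T\setminus S$ it is the sum of an isometry $K^\perp\to I$, which extends over $S$, and an isometry $K\to I^\perp\oplus\R$, which sends $v/|v|$ to $(0,1)$.

Choose a metric connection on $\xi$ which over $T$ is the sum of a connection on $I$ and the flat connections on $I^\perp$ and $\R$. Pull it back by $\Phi$, and alter the $K$--summand in a smaller tube to get a metric connection on all of $TM$. The first Pontrjagin form of $TM$ is then that of $\xi$ plus $\eta\wedge\eta$, where $\eta$ is the Euler form of $K$, with values in the orientation bundle of $K$.

Outside the smaller tube $v/|v|$ is parallel. So $\eta$ has compact support in $T$ and is Poincar\'e dual to the zero set $S$ of $v$. Also $p_1(\xi)=0$, because $H^4(N)=0$. Therefore
\[
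3\sigma(M)=\int_T\eta\wedge\eta=\int_S\eta=S\cdot S.\qedhere
\]
\end{proof}

The Hessian of $f$ is a quadratic form on $K$, defined up to a nonzero factor. It is indefinite at saddles and has rank one on $\Gamma$. Thus its two eigenvalues are distinct near $S\setminus S_0$.

Choose a line field $\ell$ in $K$ over the compact surface $S_0\cup\Gamma$, with finitely many singularities, which near $\Gamma$ is the eigenline for the eigenvalue of smaller absolute value. On $\Gamma$ it is the null line of the Hessian. Over $S_0$ the projection $K\to\nu$ is an isomorphism, by which we identify the two bundles. The \emph{index} of a singularity is the number of full turns that $\ell$ makes around it, an element of $\frac12\Z$.

\begin{lem}\label{index}
The number $S\cdot S$ is the sum of the indices of $\ell$.
\end{lem}

\begin{proof}
Near $S\setminus S_0$, the preimages under $Dv$ of the two eigenlines form a field of unordered pairs of distinct lines in $\nu$. The composite $K\to\nu\to K$ is, up to a factor, the Hessian followed by a quarter turn. At fold points it therefore exchanges the eigenlines. So our field equals $\{\ell,\ell^\perp\}$ on $S_0$ near $\Gamma$, and this formula extends it over $S_0$, apart from the singularities of $\ell$. We obtain a four-valued section of the circle bundle of $\nu$, and its indices add up to the Euler number.
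\end{proof}

\section{Limits of regular fibers}\label{s4}

To keep track of circles that shrink to a point, we record the shape of a circle together with its position.

\begin{dfn}
A \emph{loop} is a continuous map $\R/\Z\to M\times\R^m$, taken up to rotation of the parameter. Loops carry the uniform metric. A closed path $\gamma$ in $M$ of length $L>0$, parametrized with constant speed, is regarded as the loop $\bigl(\gamma,(\gamma-\int\gamma)/L\bigr)$. The second component of a loop is its \emph{shape}.
\end{dfn}

Over a point $y\in N$ we consider the following loops, which are finite in number. The shapes in (b) and (c) are centered at $0$ and have unit speed.
\begin{enumerate}
\item[(a)] A nonconstant closed path in $f^{-1}(y)$ that follows the orientation and passes through no regular point twice.
\item[(b)] A constant path at $p\in S_0\cap f^{-1}(y)$, whose shape is a level ellipse of the Hessian in $K_p$.
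\item[(c)] A constant path at $p\in\Gamma\cap f^{-1}(y)$, whose shape is a segment of $\ell_p$ traversed back and forth.
\end{enumerate}

Type (c) arises as follows. In a chart at $p\in\Gamma$, a fiber has an equation $w^2=G(z)$, with $G$ a polynomial of degree at most four. If $G>0$ between two roots $z_0<z_1$, we call the part of the fiber over $[z_0,z_1]$ an \emph{oval}, and its two points with $w=0$ the \emph{tips}. On this interval $G\le(z_1-z_0)^2\max|G''|$, and the maximum tends to $0$ as the oval shrinks to $p$. Since $G$ has at most three critical points, the total variation of $w$ on the oval is $o(z_1-z_0)$. Hence:
\begin{equation}\label{thin}
\parbox{0.82\textwidth}{\emph{Ovals shrinking to $p\in\Gamma$ converge to the loop of type \textup{(c)}. Their tips converge to the ends of the segment, and the ratio of the lengths of their two halves tends to $1$.}}
\end{equation}

\begin{lem}\label{limit}
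Let $y_j\to y$ be a sequence of regular values, and let $C_j$ be a component of $f^{-1}(y_j)$. Then a subsequence of the $C_j$ converges to a loop over $y$ of type \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{lem}

\begin{proof}
Let $U_r$ be the union of the coordinate balls of radius $r$ about the singular points of $f^{-1}(y)$. In the charts, fibers are plane algebraic curves of degree at most four. So the part of any fiber in $U_r$ has length $O(r)$, uniformly. Outside $U_r$ the fibers $f^{-1}(y_j)$ converge smoothly to $f^{-1}(y)$, with one strand along each arc or circle.

Pass to a subsequence in which all the $C_j$ follow the same cyclic list of arcs, or the same circle. If they follow anything at all, then letting $r\to0$ shows that they converge to a loop of type (a). Otherwise we may assume that they shrink to a singular point $p$. This is not a saddle, since the chart at a saddle contains no closed fiber. If $p\in S_0$, the $C_j$ are round circles in the chart and the limit is of type (b). If $p\in\Gamma$, we apply \eqref{thin}.
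\end{proof}

Let $X$ be the closure, in the space of loops, of the set of components of regular fibers. By Lemma~\ref{limit}, $X$ is compact and the natural map $X\to N$ has finite fibers. No parametrized loop of type (a), (b) or (c) is fixed by a nontrivial rotation. So the parametrizations of the loops in $X$ form a principal $\R/\Z$--bundle $E\to X$. A parametrization is a choice of starting point, and we identify the fiber of $E$ over a loop with its oriented parameter circle.

We will use the following \emph{extension principle}. A continuous map from the interior of a simplex to a compact metric space extends continuously to the simplex if it has only finitely many limit values at each boundary point. Indeed, the set of limit values at a point is a nested intersection of compact connected sets. It is therefore connected, and so is a single point.

Stratify $N$ by the numbers and types of singular points in the fibers. Near each point this partition is the product of the stratum with a semialgebraic partition of a transversal, so it is a Whitney stratification. Fix a compatible triangulation, and place the singularities of $\ell$ over open $2$--simplices. By a \emph{cell} we mean a continuous lift to $X$ of a closed simplex.

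For a $3$--simplex $\tau$, each component of $f^{-1}(\Int\tau)$ is a circle bundle over $\Int\tau$. It defines a map $\Int\tau\to X$, which extends to a $3$--cell by the extension principle. Let $B$ be the sum of these finitely many $3$--cells, oriented by $N$.

A fiber over an open $2$--simplex has at most one singular point, which is a fold. Hence, over the interior of a $2$--dimensional face of one of our $3$--cells, one of the following holds.
\begin{itemize}
\item The loops are nonsingular circles. They continue across the $2$--simplex, so these faces cancel in pairs in $\partial B$.
\item The loops are of type (b). We call the face \emph{definite}. There is exactly one such face for each open $2$--simplex in $f(S_0)$.
\item The loops run through a saddle, along one or both lobes of a figure eight. We call the face \emph{indefinite}.
\end{itemize}
Thus $\partial B$ is the sum of the definite and the indefinite faces.

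\begin{dfn}
An \emph{axis} of a loop is a pair of antipodal points of its parameter circle. A \emph{visit} of a loop of type (a) to a singular point $p$ is a parameter value at which it passes through $p$. If there are visits to $p$, there are one or two, and their mean is well defined modulo $\frac12$. It determines an axis, denoted by $A_p$.
\end{dfn}

We now equip each face $\phi$ of $\partial B$ with a field of axes $A^\phi$. If $\phi$ is definite, we define $A^\phi$ on $\partial\phi$ only, as the two points where the orthogonal projection of the shape to $\ell$ is extremal. This field is continuous, and on a loop of type (c) it gives the ends of the segment. If $\phi$ is indefinite, we put $A^\phi=A_p$ on its interior, where $p$ is the saddle.

\begin{lem}\label{axis}
For an indefinite face $\phi$, the field $A^\phi$ extends continuously over $\phi$. At a boundary point, let $\gamma$ be the loop and let $p$ be the limit of the saddle. If $\gamma$ is of type \textup{(a)} and $p$ is a saddle or a cusp, then $A^\phi=A_p$. If $\gamma$ is of type \textup{(c)}, then $A^\phi$ is the pair of ends. Type \textup{(b)} does not occur.
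\end{lem}

\begin{proof}
The limit $p$ exists by the extension principle. It does not lie in the open subset $S_0$ of $S$, which excludes type (b).

Suppose that $\gamma$ is of type (a). The visits of nearby loops to their saddle accumulate only at visits of $\gamma$ to $p$, so $A^\phi$ has finitely many limit values. If $p$ is a saddle, the normal form shows that the visits correspond bijectively. If $p$ is a cusp, they all tend to the single visit to $p$. In both cases the limit is $A_p$.

Suppose that $\gamma$ is of type (c). A nearby loop consists of one or two ovals having the saddle as a tip, and its axis contains the midpoint of each lobe. By \eqref{thin}, the parameter of this midpoint differs by $o(1)$ from that of the other tip of the lobe. That tip is an extremum of $z$ on the whole loop, so it tends to an end of the segment.

The extension principle now gives the continuity.
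\end{proof}

\section{Localization at the ends of the double curve}\label{s5}

Let $\gamma$ be a loop of type (a) that visits two singular points $p\neq q$. For a visit $s$ to $p$ and a visit $s'$ to $q$, let $\{s'-s\}\in(0,1)$ be the fraction of $\gamma$ traveled from $s$ to $s'$. Put
\[
h_{pq}(\gamma)=\text{the mean of }\ \{s'-s\}-\tfrac12\ \text{ over all such pairs }(s,s').
\]
If $\gamma$ misses $p$ or $q$, put $h_{pq}(\gamma)=0$. Note that $h_{qp}=-h_{pq}$.

Let $D\subset N$ be the set of points whose fiber contains exactly two saddles. By the normal forms, $D$ is a curve with finitely many ends. Six ends lie at each point whose fiber has three saddles. One lies at each point whose fiber has a saddle and a cusp, and one at the image of each indefinite swallowtail point. There are no others.

Orient $D$. Take $y\in D$, with saddles $p,q$ and positive tangent vector $u$. The two sheets cut out four quadrants $Q$. As in Section~\ref{s2}, each $Q$ determines normals $n_p,n_q$ and a set $\cL(Q)$ of closed paths in $f^{-1}(y)$. Let $\eps(Q)$ be the orientation sign of $(n_p,n_q,u)$, and set
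\[
H(y)=\sum_Q\eps(Q)\sum_{\gamma\in\cL(Q)}h_{pq}(\gamma).
\]
This is unchanged if $p$ and $q$ are exchanged. So $H$ is a continuous real function on $D$, which changes sign with the orientation of $D$.

\begin{prop}\label{local}
The function $H$ has a limit at every end of $D$. For $y\in\overline D\setminus D$, let $\lambda(y)$ be the sum of these limits over the ends at $y$, each oriented away from $y$. Then
\[
S\cdot S=\sum_y\lambda(y).
\]
\end{prop}

\begin{proof}
Choose a section $t$ of $E$ over each $0$--cell of $B$, and extend it over each $1$--cell. The bundle $E$ is trivial over a $2$--cell $\phi$. So a section or a field of axes on $\partial\phi$ has a winding number $W_\phi$, which we count in full turns. Since $E$ is also trivial over each $3$--cell, the numbers $W_\phi(t)$ add up to zero over its four faces. Hence they add up to zero over $\partial B$.

If $\phi$ is indefinite, then $W_\phi(A^\phi)=0$ by Lemma~\ref{axis}. If $\phi$ is definite, then $A^\phi$ turns with $\ell$, so $W_\phi(A^\phi)$ is the sum of the indices of $\ell$ over $\phi$. To check the sign, take a chart at a definite fold in which the target coordinates are positive and the fibers run counterclockwise in the plane of $z+iw=re^{i\theta}$. The face is oriented by $(x_2,x_1)$. The manifold $M$ is oriented by $(\theta,x_1,x_2,r)$, or equivalently by $(x_2,x_1,r,\theta)$, as the definition of the index requires.

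For a continuous function $g$ with values in $\R$ or $\R/\frac12\Z$, write $[g]_e$ for the increment of a real lift of $g$ along an oriented path $e$. Lemma~\ref{index} now gives
\begin{equation}\label{sum}
S\cdot S=\sum_\phi\bigl(W_\phi(A^\phi)-W_\phi(t)\bigr)=\sum_\phi\,[A^\phi-t]_{\partial\phi},
\end{equation}
where $\phi$ runs over the faces of $\partial B$.

Collect the terms of \eqref{sum} by $1$--cells. As $\partial\partial B=0$, a $1$--cell contributes nothing if all the faces containing it induce the same axes on it. Over an open $1$--simplex a fiber has at most two folds, or else a single cusp. By Lemma~\ref{axis}, the axes therefore agree unless the loops of the $1$--cell visit two saddles $p,q$.

In that case the $1$--cell lies over a $1$--simplex $e\subset\overline D$, and its loops $\gamma$ belong to $\cL(Q)$ for exactly one quadrant $Q$, since a visit determines the smoothing. The regular circles near $\gamma$ form a single family over $Q$. So exactly two faces of $\partial B$ contain the $1$--cell, one over each wall of $Q$, and they induce the axes $A_p$ and $A_q$.

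The wall in the sheet of $p$ has outward normal $-n_p$, and within this wall the outward direction along $e$ is on the side of $-n_q$. So $e$ occurs in its boundary with the sign of $(-n_p,-n_q,u)$, which is $\eps(Q)$. For the other wall the sign is opposite. Along the interior of $e$, the functions $A_q-A_p$ and $h_{pq}(\gamma)$ differ by a constant modulo $\frac12$. Hence $h_{pq}(\gamma)$ has limits at the ends of $e$, and the $1$--cell contributes
\[
\eps(Q)\,[A_p-A_q]_e=-\eps(Q)\,[h_{pq}(\gamma)]_e .
\]
Thus $S\cdot S=-\sum_e[H]_e$, and this sum telescopes to $\sum_y\lambda(y)$.
\end{proof}

\section{Local contributions}\label{s6}

We first dispose of the cusps and swallowtails.

\begin{lem}\label{cusp}
If $y\in\overline D\setminus D$ and $f^{-1}(y)$ meets $\Gamma$, then $\lambda(y)=0$.
\end{lem}

\begin{proof}
Let a point of $D$, with saddles $p$ and $q$, tend to $y$.

Suppose first that $p$ tends to a cusp. Near $p$ the fiber is a nodal cubic, so it has an arc from $p$ to $p$ whose length tends to $0$. For two quadrants adjacent across the sheet of $p$, the paths through $q$ differ only by the insertion of this short arc. Their values of $h_{pq}$ have the same limits, and the two quadrants have opposite signs. Thus $H\to0$.

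Suppose next that $p$ and $q$ tend to an indefinite swallowtail point. In the chart the fiber is $w^2=(z^2-\delta^2)^2$, with $\delta\to0$. It contains an oval made of an arc $a$ from $p$ to $q$ and an arc $b$ from $q$ to $p$. We use the same letter for an arc and its length. By \eqref{thin} we have $a,b\to0$ and $a/b\to1$. There are two more arcs $c,d$, whose lengths have positive limits.

If $c$ joins $p$ to itself and $d$ joins $q$ to itself, then a path of length $L$ visiting both saddles has $h_{pq}=(a-b)/(2L)$. This tends to $0$, because $L\ge a+b$.

Otherwise we may assume that $c$ runs from $p$ to $q$, and $d$ from $q$ to $p$. The sets $\cL(Q)$ are $\{ab,cd\}$ and $\{ad,cb\}$ for the quadrants of one sign, and $\{abcd\}$ and $\{adcb\}$ for the others. From the definition,
\[
h_{pq}(ab)=\frac{a-b}{2(a+b)},\qquad
h_{pq}(abcd)=h_{pq}(adcb)=\frac{a-b+c-d}{4(a+b+c+d)}.
\]
Therefore
\[
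\pm2H=\frac{a-b}{a+b}+\Bigl(\frac{a-d}{a+d}+\frac{c-b}{c+b}\Bigr)
+\Bigl(\frac{c-d}{c+d}-\frac{a-b+c-d}{a+b+c+d}\Bigr),
\]
and each of the three summands tends to $0$.
\end{proof}

\begin{lem}\label{triple}
Suppose that $f^{-1}(y)$ contains three saddles $q_1,q_2,q_3$. If this fiber is of type $\III$, then $\lambda(y)$ is three times its sign. Otherwise $\lambda(y)=0$.
\end{lem}

\begin{proof}
Each octant is adjacent to three ends of $D$, and supplies one quadrant along each of them. Hence
\[
\lambda(y)=\sum_\omega\eps(\omega)\sum_{\gamma\in\cL(\omega)}
\bigl(h_{q_1q_2}+h_{q_2q_3}+h_{q_3q_1}\bigr)(\gamma).
\]
A path that misses $q_i$ is unaffected by the smoothing at $q_i$, so its terms cancel. For a path $\gamma$ that visits all three saddles, choose a visit $s_i$ to each $q_i$. Give the triple $(s_1,s_2,s_3)$ the parity $+1$ if it is in positive cyclic order, and $-1$ otherwise. Then
\[
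\{s_2-s_1\}+\{s_3-s_2\}+\{s_1-s_3\}-\tfrac32
\]
is $-\frac12$ times the parity. Let $P(\gamma)$ be the mean parity over all choices, and put $P(\gamma)=0$ if $\gamma$ misses a saddle. We obtain a formula in which lengths no longer appear:
\begin{equation}\label{parity}
\lambda(y)=-\frac12\sum_\omega\eps(\omega)\sum_{\gamma\in\cL(\omega)}P(\gamma).
\end{equation}

Suppose that some arc joins a saddle $q_i$ to itself. Changing the smoothing at $q_i$ only inserts this arc into a path or splits it off. Replacing the single visit to $q_i$ by two consecutive visits does not change $P$. So the octants cancel in pairs, and $\lambda(y)=0$.

Suppose that there is no such arc. Since every saddle has valence four, any two saddles are joined by exactly two arcs. Since two arcs leave every saddle, the number $k$ of arcs from $q_i$ to $q_{i+1}$ does not depend on $i$.

If $k=1$, there is one arc for each ordered pair of distinct saddles. At each saddle, one smoothing sends every arriving path back to the saddle it came from, and the other sends it on to the third saddle. Both rules are preserved when cyclic words are read backwards. Reading backwards thus permutes each $\cL(\omega)$, and it changes the sign of $P$. Again $\lambda(y)=0$.

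If $k=0$ or $2$, the fiber is of type $\III$. Number its saddles as in Definition~\ref{sign}, and let $\eps$ be its sign. The word $q_1q_2q_3$ has $P=1$. In the word $q_1q_2q_3q_1q_2q_3$, six of the eight triples are positive, so $P=\frac12$. The four $1$--octants have sign $\eps$ and the four $2$--octants have sign $-\eps$. By \eqref{parity},
\[
\lambda(y)=-\tfrac12\bigl(4\eps\cdot\tfrac12-4\eps\cdot2\bigr)=3\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{p1}, Proposition~\ref{local} and Lemmas~\ref{cusp} and~\ref{triple} give
\[
3\sigma(M)=S\cdot S=\sum_y\lambda(y)=3\,\|\III(f)\|.\qedhere
\]
\end{proof}

We end with two comparisons with the earlier proofs.

\begin{rem}
For a positive $\III$ fiber, the $1$--octants contribute $-1$ to \eqref{parity} and the $2$--octants contribute $4$. This agrees with the self-intersection numbers $-1$, $2$ and $2$ of the three spheres of definite fold points in the example of \cite[Section~7]{SY}.
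\end{rem}

\begin{rem}
The proof in \cite{S10} also determines the $4$--dimensional oriented cobordism group. Ours does not, and it takes Hirzebruch's formula as known. The identity $S\cdot S=3\,\|\III(f)\|$, however, is obtained from winding numbers alone.
\end{rem}

\end{document}
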